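\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\allowdisplaybreaks[2]

\begin{document}

\title{The minimum number of perfect matchings in a brick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n)$ be the least number of perfect matchings in a brick of order
$n$. Edmonds, Lov\'asz and Pulleyblank (Combinatorica, 2 (1982)
247--274) showed that $f(n)\ge n/2+1$. Lucchesi and Murty conjectured
that $f(n)=n-1$ for large even $n$, and Lu and Pan refuted this with
bricks having $\lceil5n/8\rceil$ perfect matchings. We prove that
$f(n)=\lceil3(n-1)/5\rceil$ for every even $n\ge8$. We also show that
the conjectured value $n-1$ is correct for large solid bricks.
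\end{abstract}

\section{Introduction}\label{sec:intro}

Let $m(G)$ denote the number of perfect matchings of a graph $G$. A
nontrivial connected graph is \emph{matching covered} when its perfect
matchings together use all its edges. The tight cut
decomposition~\cite{ELP82,L87} breaks such a graph into indecomposable
pieces. The bipartite pieces are called \emph{braces} and the others
\emph{bricks}. Equivalently~\cite{ELP82}, a brick is a $3$-connected
graph $G$ that is \emph{bicritical}: $G-u-v$ has a perfect matching for
any two distinct vertices $u,v$.

For each of the two kinds of piece, one would like to know the least
possible number of perfect matchings at a given order. For braces, Feng
and Zhou~\cite{FZ26} recently proved the biwheel conjecture of de
Carvalho, Lucchesi and Murty~\cite{CLM13}: the answer is $(n-2)^2/4$
once the order $n$ is large. For bricks, denote the answer by $f(n)$.
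Edmonds, Lov\'asz and Pulleyblank~\cite{ELP82} computed the rank of the
set of perfect matchings of a brick $G$ of order $n$, which gives
\begin{equation}\label{eq:rank}
                 m(G)\ge|E(G)|-n+1\ge n/2+1.
\end{equation}
For cubic graphs this has been raised to $3n/4-10$~\cite{EKSS10} and
later to an exponential bound~\cite{EKKKN11}. For general bricks the
growth is linear, since an odd wheel of order $n$ is a brick with $n-1$
perfect matchings, and we know of no earlier improvement on the
coefficient $1/2$. Odd wheels were expected to play the part that
biwheels play among braces.

\begin{conjecture}\label{conj:wheel}
\textup{\cite[Unsolved Problem~5]{LM24}}
Every brick of sufficiently large order $n$ has at least $n-1$ perfect
matchings.
\end{conjecture}

Lu and Pan~\cite{LuPan24} disproved this by showing that
$f(n)\le\lceil5n/8\rceil$ for even $n\ge18$. We determine $f(n)$ at
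every order. Neither of the coefficients $1/2$ and $5/8$ is the right
one.

\begin{theorem}\label{thm:main}
Every brick $G$ of order $n$ satisfies
\[
                         m(G)\ge\frac35(n-1).
\]
Moreover, $f(n)=\lceil3(n-1)/5\rceil$ for all even $n\ge8$, while
$f(4)=3$ and $f(6)=4$.
\end{theorem}

The minimum is attained by odd wheels in which at most two triangles
have been inserted along each spoke. The theorem also shows that a
brick with $m(G)=|E(G)|-n+1$, called extremal in~\cite{CLM05}, has at
least $8(n-1)/5$ edges.

A brick is \emph{solid} if it has no cut, with more than one vertex on
each shore, such that contracting either shore gives a matching covered
graph. Odd wheels are solid. Lu and Pan~\cite{LuPan24} suggested that
Conjecture~\ref{conj:wheel} might survive for solid bricks, and it does.

\begin{theorem}\label{thm:solid}
Every solid brick of sufficiently large order $n$ has at least $n-1$
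perfect matchings.
\end{theorem}

Theorem~\ref{thm:solid} is a short deduction from the theorem of Feng
and Zhou. The proof of Theorem~\ref{thm:main} does not use their
theorem, but it borrows two ideas from the bipartite case: induction on
thin edges~\cite{CLM13}, and separate treatment of the pairs of vertices
whose deletion leaves a unique perfect matching~\cite{FZ26}. The main
new tool is Theorem~\ref{thm:tower}, a lower bound on the number of
alternating paths through a subgraph with a unique perfect matching. It
settles all bricks having such a pair. In a smallest remaining
counterexample, some edge lies in exactly two perfect matchings, and
this forces enough structure for a direct count.

\section{Preliminaries and the upper bound}\label{sec:prelim}

Undefined terms are as in~\cite{LP86,LM24}. Graphs are finite and may
have parallel edges, but no loops. Let $U\subseteq V(G)$. We write
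$N(U)$ for the set of vertices outside $U$ with a neighbour in $U$, and
$\partial(U)$ for the set of edges leaving $U$. A vertex of $N(U)$ is
\emph{single on $U$} if it has exactly one neighbour in $U$, and
\emph{multiple on $U$} otherwise. We abbreviate $U\cup\{a\}$,
$U\setminus\{a\}$ and $m(G[U])$ to $U+a$, $U-a$ and $m(U)$, with
$m(\varnothing)=1$. In a $3$-connected graph,
\begin{equation}\label{eq:three}
 |N(U)|\ge3\qquad\text{if }U\ne\varnothing\text{ and }
                                  |V(G)\setminus U|\ge3.
\end{equation}
A vertex is \emph{cubic} if its degree is three. A \emph{cell} is a set
consisting of one cubic vertex or of three pairwise adjacent cubic
vertices. Following~\cite{FZ26}, we call distinct vertices $u,v$ a
\emph{unit pair} if $m(G-u-v)=1$. A bridge of a connected graph is
\emph{odd} if both of its sides have odd order; it then lies in every
perfect matching. A graph is \emph{factor-critical} if deleting any one
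vertex leaves a graph with a perfect matching.

\begin{theorem}[Kotzig]\label{thm:kotzig}
\textup{\cite[Section~5.3]{LP86}}
A nonempty connected graph with exactly one perfect matching has an odd
bridge.
\end{theorem}

Part (i) below is a case of the Gallai--Edmonds theorem. Part (ii)
follows from Tutte's theorem by taking a maximal barrier.

\begin{theorem}\label{thm:ge}
\textup{\cite{LP86}}
\begin{enumerate}
\item[(i)] Let $M$ be a matching of a graph $F$ missing only the vertex
$x$. Let $D$ be the set of vertices $z$ for which $F-z$ has a perfect
matching, and put $A=N_F(D)$. Then $F[D]$ has $|A|+1$ components, all
factor-critical, and $M$ matches the vertices of $A$ into distinct
components not containing $x$.
\item[(ii)] If a graph $F$ of order at least four has a perfect matching
and is not bicritical, then there is a set $S$ with $|S|\ge2$ such that
$F-S$ has exactly $|S|$ components, all factor-critical.
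\end{enumerate}
\end{theorem}

To \emph{bicontract} a vertex of degree two in a matching covered graph
is to shrink it and its two neighbours to one vertex, keeping parallel
edges. This lowers the order by two and does not change the number of
perfect matchings. The \emph{retract} is obtained by bicontracting for
as long as possible. An edge $e$ of a brick $G$ is \emph{thin} if $G-e$
is matching covered and its retract is a brick.

\begin{theorem}\label{thm:thin}
\textup{\cite{CLM06}; see also~\cite{NT07}.}
Every brick other than $K_4$, the triangular prism and the Petersen
graph has a thin edge.
\end{theorem}

The next lemma is standard when $|Z|=1$; see~\cite{CLM05,LuPan24}.

\begin{lemma}\label{lem:triangle}
Let $G$ be a simple brick, and let $Z$ be an odd set with
$|\partial(Z)|=3$ and $|V(G)\setminus Z|\ge3$. Obtain $G^*$ by replacing
$Z$ with a triangle whose vertices receive one edge of $\partial(Z)$
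each. Then $G/Z$ is $3$-connected, $G^*$ is a simple brick, and
$G-Z-N(Z)$ has a perfect matching.
\end{lemma}
\begin{proof}
Write $\partial(Z)=\{z_ia_i:1\le i\le3\}$ with $z_i\in Z$.
By~\eqref{eq:three} the $a_i$ are distinct, and so are the $z_i$ unless
$|Z|=1$. For $q\notin Z$ the graph $G-Z-q$ is connected, since otherwise
one of its components would have at most two neighbours in $G$. It
follows that $G/Z$ and $G^*$ are $3$-connected.

Let $t_i$ be the triangle vertex adjacent to $a_i$, and let it
correspond to $z_i$. Delete two vertices of $G^*$. If they correspond to
distinct vertices $p,q$ of $G$, take a perfect matching of $G-p-q$ and
discard its edges inside $Z$. In $G^*$ the undeleted vertices left
uncovered lie in the triangle and are even in number, so the matching
can be completed. Otherwise $|Z|=1$ and the deleted vertices are, say,
$t_1,t_2$. Then use $t_3a_3$ and a perfect matching of $G-Z-a_3$. Thus
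$G^*$ is bicritical. Finally, a perfect matching of $G-a_1-a_2$ contains
$z_3a_3$ by parity, and so it restricts to one of $G-Z-N(Z)$.
\end{proof}

Triangles were also inserted into wheels in~\cite{CLM05,LuPan24}. The
gain below comes from making two insertions along the same spoke.

\begin{lemma}\label{lem:examples}
For odd $q\ge3$ and $0\le t\le2q$, there is a brick of order $q+1+2t$
with exactly $q+t$ perfect matchings. Hence $f(4)\le3$, $f(6)\le4$, and
$f(n)\le\lceil3(n-1)/5\rceil$ for even $n\ge8$.
\end{lemma}
\begin{proof}
Start from the wheel with $q$ spokes. An insertion along a spoke
replaces its current end away from the hub by a triangle. Make $t$
insertions, at most two along each spoke. The result is a brick by
Lemma~\ref{lem:triangle}. Each rim vertex has become a set $Z$ of size
$1$, $3$ or $5$, and $\partial(Z)$ consists of a spoke and two rim
edges. When $|Z|=5$, the graph on $Z$ is a triangle $zz_1z_2$ together
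with a path $z_1y_1y_2z_2$, with the spoke at $z$ and the rim edges at
$y_1,y_2$. The following table counts the ways of completing a given
subset of $\partial(Z)$ to a matching covering $Z$ by edges inside $Z$.
\[
\begin{array}{l|ccc}
 &|Z|=1&|Z|=3&|Z|=5\\ \hline
\text{one rim edge}&1&1&1\\
\text{the spoke}&1&1&2\\
\text{all three edges}&0&1&1
\end{array}
\]
A perfect matching has one spoke. It uses zero or two rim edges at the
corresponding set $Z$, and one at every other such set. As $q$ is odd,
each of these two alternatives allows exactly one choice of rim edges.
So a spoke with $i$ insertions lies in $i+1$ perfect matchings, and the
total is $q+t$.

For $n=4,6$ take $q=3$. For even $n\ge8$, let $q$ be the least odd
integer with $5q\ge n-1$, and let $t=(n-1-q)/2$. Then $q\ge3$,
$0\le t\le2q$, and $q+t=(n-1+q)/2<3(n-1)/5+1$.
\end{proof}

\section{Towers and branches}\label{sec:branches}

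In this section and the next, $G$ is a simple $3$-connected graph. For
an even set $U$ and distinct vertices $a,b\notin U$, let $\ell_U(a,b)$
be the number of perfect matchings of $G[U+a+b]$ that do not pair $a$
with $b$. When $m(U)=1$, this counts the alternating $a$--$b$ paths
through $U$.

A \emph{tower} is a nonempty set $T$ such that $G[T]$ is connected,
$m(T)=1$ and $|V(G)\setminus T|\ge3$. The name is taken from Lov\'asz's
cathedral theorem~\cite[Section~5.3]{LP86}. Put
\[
 \ell(T)=\sum_{\{a,b\}\subseteq N(T)}\ell_T(a,b),\qquad
 \psi(T)=5\ell(T)-3|T|.
\]

A \emph{branch} is a set $X$ with a \emph{root} $x\in X$ and a
\emph{stem} $y\notin X$, such that $G[X]$ is connected, $m(X-x)=1$,
$|V(G)\setminus X|\ge3$, and $x$ is the unique neighbour of $y$ in $X$.
Its \emph{ports} are the vertices of $N(X)-y$; there are at least two.
For $a\notin X+y$ put $p_X(a)=m(X+a)$, and say that $X$ \emph{reaches}
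$a$ if $p_X(a)>0$. With sums over ports and pairs of ports, define
\[
 P_X=\sum_ap_X(a),\qquad L_X=\sum_{\{a,b\}}\ell_{X-x}(a,b),\qquad
 \theta(X)=5(P_X+L_X)-3(|X|-1).
\]

Branches are built from towers. The \emph{parts} of $X$ are the edges
from $x$ to ports and the vertex sets of the components of $G[X-x]$.
Each part $R$ of the second kind is a tower, and $N(R)$ consists of $x$
and some ports. By parity, $p_X(a)$ is $\sum_R\ell_R(x,a)$, plus one if
$xa$ is an edge, and $\ell_{X-x}(a,b)=\sum_R\ell_R(a,b)$. So if exactly
$t$ parts are edges, then
\begin{equation}\label{eq:parts}
                       \theta(X)=5t+\sum_R\psi(R).
\end{equation}

Towers are in turn built from branches. Suppose that $G[T]$ is connected,
$m(T)=1$ and $|V(G)\setminus T|\ge2$. An odd bridge $xy$ of $G[T]$
divides $T$ into branches $X,Y$ with roots $x,y$, each root being the
stem of the other branch. Two vertices $a,b\notin T$ are matched either
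into the same branch, in which case $xy$ is used, or into different
branches, in which case it is not. Hence
\begin{equation}\label{eq:split}
 \ell_T(a,b)=\ell_{X-x}(a,b)+\ell_{Y-y}(a,b)
                     +p_X(a)p_Y(b)+p_X(b)p_Y(a).
\end{equation}

\begin{lemma}\label{lem:end}
Let $G[U]$ be connected, and let $x\in U$ satisfy $m(U-x)=1$. Define
$D,A$ for $G[U]$ as in Theorem~\ref{thm:ge}, and let $B$ be the
component of $G[D]$ containing $x$. If $A=\varnothing$, then $U=B$. For
each $w\in A$ there is a component $K\ne B$ of $G[D]$ such that exactly
one edge of $G[U]$ leaves $K$, and $G[U]-B-K-w$ has a perfect matching.
\end{lemma}
\begin{proof}
The first assertion follows from connectivity. Let $M$ be the perfect
matching of $G[U-x]$, and let $K_w$ be the component matched with
$w\in A$. Form a digraph on $A$ with an arc $w\to w'$ for each edge
outside $M$ from $K_w$ to $w'$. Along a directed path or cycle, we may
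match $K_w$ with $w'$ in place of $w$ for each arc $w\to w'$, since the
components are factor-critical. A directed cycle, or a loop, would thus
give a second perfect matching of $G[U-x]$. So every $w$ has a directed
path to a sink $w'$. Take $K=K_{w'}$ and rematch along this path.
\end{proof}

We call $K$ an \emph{end component} for $w$. For a branch $X$ we write
$D(X),A(X)$ for these sets $D,A$. A port is reached precisely when it
has a neighbour in $D(X)$. An end component of $X$ does not contain the
root, so by~\eqref{eq:three} it is adjacent to at least two ports, and
all ports adjacent to it are reached by $X$.

\begin{lemma}\label{lem:reach}
Every branch reaches at least two ports. If $T$ is a tower with
$|N(T)|=3$, then $\ell_T(a,b)\ge1$ for all distinct $a,b\in N(T)$. In
particular, a branch with two ports and $L_X=0$ has just one vertex.
\end{lemma}
\begin{proof}
If $A(X)=\varnothing$, then every port is reached. Otherwise use an end
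component. For the second assertion apply Lemma~\ref{lem:end} with
$U=T+a$ and $x=a$. Either $D=U$, or an end component is adjacent to both
vertices of $N(T)-a$. In both cases $b$ has a neighbour in $D\cap T$, as
required. Finally, in a branch with two ports every tower part has three
neighbours, and so contributes to $L_X$.
\end{proof}

\begin{lemma}\label{lem:bridge}
Every tower has an odd bridge whose two branches together reach at least
three vertices.
\end{lemma}
\begin{proof}
Suppose that this fails for $T$. By Lemma~\ref{lem:reach}, the two
branches of any odd bridge of $G[T]$ then reach the same pair of
vertices. By Theorem~\ref{thm:kotzig} some pair $\{a,b\}$ occurs. Let
$U$ be the union of the sets $D(X)$ over both branches of all odd
bridges with this pair. Every neighbour of $U$ outside $T$ is $a$ or $b$.

Let $X,Y$ be the branches of one of these bridges, and let
$w\in T\cap N(D(X))$. If $w\in Y$, then $w$ is the root of $Y$ and lies
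in $U$. Otherwise $w\in A(X)$; take an end component $K$ for $w$. The
unique edge of $G[T]$ leaving $K$ is an odd bridge. The ports of $K$ are
reached by $X$, so the pair of this bridge is again $\{a,b\}$. The
matching in Lemma~\ref{lem:end}, together with a perfect matching of
$G[B\cup Y]$, shows that $w\in D(T\setminus K)\subseteq U$. Therefore
$N(U)\subseteq\{a,b\}$, contrary to~\eqref{eq:three}.
\end{proof}

A branch $X$ is \emph{narrow} if it reaches exactly two ports and one of
them, $b$, has $p_X(b)=1$. Such a port is \emph{weak}.

\begin{lemma}\label{lem:narrow}
Let $X$ be a narrow branch reaching $a$ and the weak port $b$. Then one
of the following holds.
\begin{enumerate}
\item[(i)] The only ports are $a,b$, and $b$ is single on $X$.
\item[(ii)] The set $X$ is the disjoint union of a narrow branch $B$
with two ports and a tower $R$. The set $N(R)$ consists of all ports of
$X$ and one vertex $z\in B$. Moreover $b\notin N(B)$, $\ell_R(z,b)=1$,
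$p_X(a)\ge2$, and
\begin{equation}\label{eq:narrow}
                    \theta(X)\ge\theta(B)+\psi(R)-5.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Use the notation of Lemma~\ref{lem:end} for $X$. If $A=\varnothing$,
then $G[X]$ is factor-critical and (i) holds. Suppose
$A\ne\varnothing$. Every end component is adjacent to both $a$ and $b$.
By Lemma~\ref{lem:end}, each edge from $B$ to $A$ is therefore the only
edge leaving $B$ in some perfect matching of $G[X+b]$. The same is true
of each edge from $B$ to $b$. Since $p_X(b)=1$ and $G[X]$ is connected,
there is exactly one edge $zw$ with $z\in B$, $w\in A$, and there is no
edge from $B$ to $b$.

Ports adjacent to $B$ are reached, so $N(B)$ consists of $a$, $w$ and
the stem. Thus $B$ is a branch with ports $a,w$, and $R=X\setminus B$ is
a tower. The latter contains an end component, and is therefore adjacent
to every port of $X$, including $a$. From
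$1=p_X(b)=m(B-z)\ell_R(z,b)$ we get $p_B(w)=m(B-z)=1$ and
$\ell_R(z,b)=1$. An end component for $w$ also gives $\ell_R(z,a)\ge1$.

For every port $c$, matching $c$ into $R$ contributes $\ell_R(z,c)$ to
$p_X(c)$. Matching $a$ into $B$ contributes a further $p_B(a)=P_B-1\ge1$
to $p_X(a)$. For every pair of ports $c,c'$, matching both into $R$
contributes $\ell_R(c,c')$ to $L_X$. Matching $a$ into $B$ and $b$ into
$R$, with the edge $zw$, contributes a further $L_B$. Hence
$P_X+L_X\ge\ell(R)+P_B+L_B-1$, which is~\eqref{eq:narrow}.
\end{proof}

\begin{lemma}\label{lem:two}
A branch $X$ with $P_X=2$ is a cell. It has exactly two ports, both
single on $X$, and $\theta(X)\ge9$.
\end{lemma}
\begin{proof}
The branch is narrow and both reached ports $a,b$ are weak. So
Lemma~\ref{lem:narrow}(i) holds for each of them. If $X=\{x\}$, then
$\theta(X)=10$. Otherwise there is a tower part $T$. It contributes at
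least two to $P_X$, so it is the only part. Divide $T$ at an odd bridge
into branches $X',Y'$. Each has at least two ports, so we may assume
that their sets of ports are $\{x,a\}$ and $\{x,b\}$.
By~\eqref{eq:split} and Lemma~\ref{lem:reach},
$1=\ell_T(x,a)\ge L_{X'}+1$, and hence $|X'|=1$. Likewise $|Y'|=1$. Thus
$X$ is a triangle of cubic vertices, $L_X=1$ and $\theta(X)=9$.
\end{proof}

\section{The tower inequality and unit pairs}\label{sec:tower}

Part (a) of the next theorem is the source of the coefficient $3/5$. The
other parts restrict the towers that come close to equality, and are
needed to carry the induction.

\begin{theorem}\label{thm:tower}
Let $T$ be a tower and $k=|N(T)|$.
\begin{enumerate}
\item[(a)] $\psi(T)\ge5$.
\item[(b)] If $k\ge4$, then $\psi(T)\ge2k+4$.
\item[(c)] If $\psi(T)\le9$, then some vertex of $N(T)$ is single on $T$.
\item[(d)] If $\psi(T)\le7$, then we can write $N(T)=\{a,b,c\}$, where
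$b,c$ are single on $T$ and $\ell_T(a,b),\ell_T(a,c)\ge2$.
\end{enumerate}
\end{theorem}

We first record what these assertions say about branches.

\begin{lemma}\label{lem:branch}
Let $X$ be a branch with $j$ ports, and put $s_X=\theta(X)-2j$. Assume
Theorem~\ref{thm:tower} for all towers contained in $X$.
\begin{enumerate}
\item[(i)] We have $\theta(X)\ge5$. If $j=2$ and $\theta(X)\le9$, then
some port is single on $X$. If $j=2$ and $\theta(X)\le7$, then each port
$a$ is single on $X$ and has $p_X(a)\ge2$.
\item[(ii)] Let $X$ be narrow. If $j=2$, then $\theta(X)\ge8$, and
$\theta(X)\ge11$ when a weak port is multiple on $X$. If $j\ge3$, then
$s_X\ge9$.
\item[(iii)] If some tower part has at least four neighbours, then
$s_X\ge6$. Otherwise $X$ reaches all its ports and
$\theta(X)\ge5\lceil j/2\rceil$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part contributes at least five to~\eqref{eq:parts}. If
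$\theta(X)\le9$, there is only one part. As the root has degree at least
three, this part is a tower on which the root is multiple. Assertions
(c) and (d) for this tower give (i).

The bound $\theta(X)\ge8$ in (ii) follows from (i). In the other two
situations of (ii), Lemma~\ref{lem:narrow}(ii) applies and gives
$\theta(X)\ge\psi(R)+3$. If the weak port $b$ is multiple on $X$, then
it is multiple on $R$ and $\ell_R(z,b)=1$, so $\psi(R)\ge8$ by (d). If
$j\ge3$, then $\psi(R)\ge2(j+1)+4$ by (b).

For (iii), each part contributes to~\eqref{eq:parts} at least twice the
number of ports that it touches. By (b), a tower part with at least four
neighbours contributes at least six more than that. If there is no such
part, then each part touches at most two ports, and these are reached by
Lemma~\ref{lem:reach}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
We use induction on $|T|$. Divide $T$ into branches $X,Y$ as in
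Lemma~\ref{lem:bridge}. Lemma~\ref{lem:branch} applies to both, and in
particular $s_X,s_Y\ge1$.

Define a bipartite graph $\Gamma$ as follows. For each $a\in N(T)$ it
has $p_X(a)$ \emph{left} vertices and $p_Y(a)$ \emph{right} vertices
labelled $a$. A left and a right vertex are adjacent when their labels
differ. Each side has at least two labels, and at least three occur in
all. So no vertex is isolated, and two left vertices have a common
neighbour unless their two labels are exactly the labels on the right.
In that event a left vertex with a third label shares a neighbour with
each. Hence $\Gamma$ is connected, and
\[
                     e=|E(\Gamma)|-P_X-P_Y+1\ge0,
\]
with equality only if $\Gamma$ is a tree. Summing~\eqref{eq:split} gives
$\ell(T)=L_X+L_Y+|E(\Gamma)|$. If $X,Y$ have $\gamma$ ports in common,
it follows that
\begin{equation}\label{eq:recursion}
 \psi(T)=\theta(X)+\theta(Y)+5e-11=2k-11+\Sigma,\qquad
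 \Sigma=s_X+s_Y+2\gamma+5e.
\end{equation}
There are two quick ways to finish. If $\Sigma\ge15$, then
$\psi(T)\ge2k+4\ge10$ and (a)--(d) all hold. They also hold if
\begin{equation}\label{eq:exit}
 k=3,\qquad\psi(T)\ge8,\qquad\text{some vertex of $N(T)$ is single on $T$}.
\end{equation}

Call a branch \emph{wide} if its value of $s$ is at most three. By
Lemma~\ref{lem:branch}, a wide branch reaches all its $j$ ports. Either
$j=2$ and both values of $p$ are at least two, or $j\ge4$ and $s\ge2$.
In particular, its value of $P$ is at least four.

\medskip\noindent\emph{Case 1: one of the branches, say $X$, is wide.}
Let $X$ have $j$ ports. Every right vertex has degree at least two.
Choose two right vertices with different labels; if $j=2$, let one of
these labels not be a port of $X$. Together they are adjacent to all
left vertices, and they have at least two common neighbours. Thus
$|E(\Gamma)|\ge P_X+2+2(P_Y-2)$, that is, $e\ge P_Y-1\ge1$.

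If $e\ge3$, then $\Sigma\ge15$. If $e=2$, then $P_Y\le3$, so $Y$ is not
wide and $\Sigma\ge1+4+10$. Let $e=1$. Then $P_Y=2$, so $Y$ is a cell
with $s_Y\ge5$ by Lemma~\ref{lem:two}. Also exactly two left vertices
have labels that are not ports of $Y$. If $j\ge4$, this forces
$\gamma=2$, and $\Sigma\ge2+5+4+5$. If $j=2$, it forces $\gamma=1$ and
$k=3$. Then $\Sigma\ge13$, and the port of $Y$ that is not a port of $X$
is single on $T$. This is~\eqref{eq:exit}.

\medskip\noindent\emph{Case 2: neither branch is wide, and $e\ge1$.}
Here $\Sigma\ge8+2\gamma+5e$, which suffices unless $\gamma=0$ and $e=1$.
In that event $\Gamma$ is complete bipartite, so $P_X=P_Y=2$, and
Lemma~\ref{lem:two} gives $\Sigma\ge5+5+5$.

\medskip\noindent\emph{Case 3: $e=0$, and one branch, say $Y$, reaches at
least three ports.}
Two left vertices have at most one common neighbour. So their labels
$a,b$ are distinct, $Y$ reaches exactly three ports $a,b,c$, and
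$p_Y(c)=1$. A third left vertex would have label $c$ and would create a
cycle of length six. Hence $P_X=2$, and $X$ is a cell with ports $a,b$.
If $s_Y\ge6$, then $\Sigma\ge5+6+4$.

Suppose $s_Y\le5$. By Lemma~\ref{lem:branch}(iii), all tower parts of
$Y$ have three neighbours, $k=3$, and $10\le\theta(Y)\le11$. So
$\psi(T)\ge9+10-11=8$. Each part of $Y$ touching $c$ contributes to
$p_Y(c)$, so there is just one. If $c$ were multiple on $Y$, this part
would be a tower $R$ on which $c$ is multiple, with $\ell_R(y,c)=1$ for
the root $y$ of $Y$. Then $\psi(R)\ge8$ by (d). Since $R$ misses one of
the ports, there would be another part, giving $\theta(Y)\ge13$. Thus
$c$ is single on $T$, and~\eqref{eq:exit} holds.

\medskip\noindent\emph{Case 4: $e=0$, and each branch reaches exactly
two ports.}
As $\Gamma$ has no cycle of length four, we may assume that $X$ reaches
$a,b$, that $Y$ reaches $a,c$, and that $p_X(b)=p_Y(c)=1$. Both branches
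are narrow, and we use Lemma~\ref{lem:branch}(ii). If either has three
or more ports, then $\Sigma\ge9+4+2$. Otherwise $k=3$, the vertex $b$
has no neighbour in $Y$, the vertex $c$ has none in $X$, and
\[
                   \psi(T)=\theta(X)+\theta(Y)-11\ge5.
\]
This bound rises by three for each of $b,c$ that is multiple on $T$.
That proves (a), (c) and the first half of (d). Finally,
\eqref{eq:split} gives $\ell_T(a,b)=L_X+p_Y(a)\ge1$. If this equals one,
then $|X|=1$ and $P_Y=2$, so $\psi(T)\ge10+9-11=8$. The same applies to
$\ell_T(a,c)$, which completes (d).
\end{proof}

Lemma~\ref{lem:branch} now holds for all branches.

\begin{theorem}\label{thm:unit}
A simple $3$-connected graph $G$ of order $n$ with a unit pair satisfies
$5m(G)\ge3(n-1)$.
\end{theorem}
\begin{proof}
Let $u,v$ be a unit pair. Divide $G-u-v$ at an odd bridge into branches
$X,Y$. Both have ports $u,v$. Let $\delta=1$ if $uv$ is an edge and
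$\delta=0$ otherwise, and put
\[
 \eta=(p_X(u)-1)(p_Y(v)-1)+(p_X(v)-1)(p_Y(u)-1)\ge0.
\]
By~\eqref{eq:split}, $m(G)=\delta+\eta-2+P_X+L_X+P_Y+L_Y$. Our task is
therefore to show that
\begin{equation}\label{eq:nineteen}
                 \theta(X)+\theta(Y)+5(\delta+\eta)\ge19.
\end{equation}
We use Lemmas~\ref{lem:two} and~\ref{lem:branch}. Observe that if
$\delta=0$ and $u,v$ are both single on one branch, then both are
multiple on the other. That other branch then has $\theta\ge10$ and
$P\ge3$.

Suppose that one branch, say $X$, has $\theta(X)\le7$. Then $u,v$ are
single on $X$, and $\eta\ge P_Y-2$. If $\delta=0$, the observation
bounds the left side of~\eqref{eq:nineteen} below by $5+10+5$. If
$\delta=1$, it is at least $5+9+5$ when $P_Y=2$, and at least $5+5+10$
when $P_Y\ge3$.

Now let $\theta(X),\theta(Y)\ge8$. We may assume $\delta=\eta=0$. If
$P_X=2$ or $P_Y=2$, the observation gives
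$\theta(X)+\theta(Y)\ge9+10$. Otherwise $\eta=0$ means that one of $u,v$
is a weak port of both branches. Having degree at least three, it is
multiple on one of them, and $\theta(X)+\theta(Y)\ge11+8$.
\end{proof}

\section{Excluding small separations}\label{sec:small}

A \emph{minimal counterexample} is a brick $G$ of order $n$ with
$5m(G)<3(n-1)$, chosen with least order and then with fewest edges. Such
a graph is simple, because its underlying simple graph is also a brick.
It is not $K_4$, the triangular prism or the Petersen graph, which have
$3$, $4$ and $6$ perfect matchings. In particular $n\ge6$. By
bicriticality and Theorem~\ref{thm:unit},
\begin{equation}\label{eq:double}
             m(G-p-q)\ge2\qquad\text{for all distinct }p,q\in V(G).
\end{equation}
In this section $G$ is a minimal counterexample. As in the cubic
case~\cite{EKSS10}, we sort perfect matchings by the edges they use in a
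cut of size three.

\begin{lemma}\label{lem:triple}
If $Z$ is a cell of size three, then at least two perfect matchings of
$G$ contain $\partial(Z)$.
\end{lemma}
\begin{proof}
Their number is $m(G-Z-N(Z))$, which is positive by
Lemma~\ref{lem:triangle}. Suppose that it is one. The components of
$G-Z-N(Z)$ are then towers $T$ with $N(T)=N(Z)$. If $N(Z)$ spans $h$
edges, then $m(G)=1+h+\sum_T\ell(T)$ and $n=6+\sum_T|T|$. Thus
\[
                   5m(G)-3(n-1)=5h+\sum_T\psi(T)-10.
\]
By Theorem~\ref{thm:tower}(a), this is nonnegative if these edges and
towers number at least two in all. Each vertex of $N(Z)$ has at least
two neighbours outside $Z$. So the only other possibility is one tower
on which all three are multiple. It has $\psi\ge10$ by
Theorem~\ref{thm:tower}(c). Either way, $G$ is not a counterexample.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $|\partial(Z)|=3$ and $|V(G)\setminus Z|\ge3$. If $m(Z-x)=1$ for
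some edge $xy\in\partial(Z)$ with $x\in Z$, then $Z$ is a cell.
\end{lemma}
\begin{proof}
By~\eqref{eq:three}, $G[Z]$ is connected and $Z$ has three distinct
neighbours $y,a,b$. So $Z$ is a branch with ports $a,b$. Suppose that it
is not a cell. Then $P_Z\ge3$ and $L_Z\ge1$, by Lemmas~\ref{lem:two}
and~\ref{lem:reach}. Also $|Z|\ge5$, since three vertices of degree at
least three with only three edges leaving them form a cell.

Let $G^*$ be the smaller brick in Lemma~\ref{lem:triangle}. Sorting the
perfect matchings of $G$ and $G^*$ by their edges in the cut gives
\[
 m(G)-m(G^*)=\sum_{c\in\{a,b\}}(p_Z(c)-1)\,m(G-Z-c)
                         +(L_Z-1)\,m(G-Z-N(Z)).
\]
For $c\in\{a,b\}$, parity gives $m(G-Z-c)=m(G-x-c)$, which is at least
two by~\eqref{eq:double}. So the difference is at least
$2(P_Z-2)+L_Z-1\ge P_Z+L_Z-2$. Since $\theta(Z)\ge5$,
\[
        5\bigl(m(G)-m(G^*)\bigr)\ge3|Z|-8>3(|Z|-3).
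\]
Hence $G^*$ is a smaller counterexample, a contradiction.
\end{proof}

\begin{lemma}\label{lem:star}
There is no set $S$ with $3\le|S|\le6$ that spans an edge and has the
following property: $|S|-2$ components of $G-S$ are cells, and every
other component has exactly one perfect matching.
\end{lemma}
\begin{proof}
Suppose that $S$ exists. Let it span $h\ge1$ edges, and let $t$ of the
cells have size three. The other components are towers $T$. A perfect
matching joins each cell to $S$, and this leaves two vertices of $S$.
So it does exactly one of three things: it uses an edge $pq$ inside $S$,
it matches two vertices $p,q\in S$ into one tower, or it uses all three
edges leaving one cell.

For the same reason, every perfect matching of $G-p-q$ with $p,q\in S$
matches the towers internally. Thus~\eqref{eq:double} gives at least two
matchings of the first kind for each edge $pq$, and at least
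$2\ell_T(p,q)$ of the second kind for each $T,p,q$.
Lemma~\ref{lem:triple} deals with the third kind. Therefore
$m(G)\ge2\bigl(h+t+\sum_T\ell(T)\bigr)$. As
$n=2|S|-2+2t+\sum_T|T|$, we obtain
\[
       5m(G)-3(n-1)\ge10h+\sum_T\bigl(\psi(T)+5\ell(T)\bigr)-27.
\]
Each tower has $\psi(T)\ge5$, and hence $\ell(T)\ge3$, so it contributes
at least $20$. If there is no tower, counting degrees in $S$ gives
$3|S|\le2h+3(|S|-2)$, so $h\ge3$. In both cases the right side is
positive, a contradiction.
\end{proof}

\section{Thin edges and the proof of Theorem~\ref{thm:main}}
\label{sec:completion}

We need a description of graphs with two perfect matchings. It is in
essence a case of the cathedral theorem~\cite[Section~5.3]{LP86}, and we
include a direct proof.

\begin{lemma}\label{lem:tree}
Let $H$ be a simple connected graph with no odd bridge and with exactly
two perfect matchings $M_1,M_2$. Let $C$ be the cycle formed by their
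symmetric difference. Then $V(H)$ can be partitioned into sets, called
bags, which form the nodes of a tree with the following properties. The
edges between different bags are precisely the edges of $C$. Adjacent
bags are joined by two edges, one from each of $M_1,M_2$, and
nonadjacent bags by none.
\end{lemma}
\begin{proof}
Add edges to $H$ for as long as it stays simple and gains no perfect
matching. This creates no odd bridge, and it suffices to treat the
enlarged graph. Call $g'$ a \emph{partner} of $g\in E(C)$ if
$\{g,g'\}=\partial(Z)$ for an odd set $Z$. Each perfect matching then
contains exactly one of $g,g'$, so $g'\in E(C)$. Both shores of the cut
are connected, since $H-g$ is connected. The graph $H-g$ has a unique
perfect matching, and hence an odd bridge. This is not a bridge of $H$,
so it is a partner of $g$.

Suppose that $g=ab$ has two partners. Follow $C-g$ from $a$ to $b$. Let
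$g'$ be the first partner met, with later end $b'$, and let $g''$ be a
later partner. The shore of $\{g,g'\}$ containing $a$ is odd, and its
neighbours are the distinct vertices $b,b'$. No perfect matching could
use an edge $bb'$, so this edge is present. The subpath from $b'$ to $b$
contains $g''$ and avoids $g$, so $bb'$ lies in the cut $\{g,g''\}$.
Hence $g''=bb'$. But $g'$ and $g''$ lie in the same perfect matching and
cannot share $b'$. Thus each edge of $C$ lies in exactly one of these
cuts.

Let $\partial(Z)=\{g,g'\}$ and $\partial(Z')=\{h,h'\}$ be two of them.
Suppose that $h$ lies inside $Z$ and $h'$ outside. Since $C$ meets every
cut evenly, the cuts of $Z\cap Z'$ and $Z\setminus Z'$ are $\{g,h\}$ and
$\{g',h\}$ in some order. One of these two sets is odd, so $h$ has a
second partner, which is impossible. Hence $h,h'$ lie in the same shore
of $\partial(Z)$. The other shore, being connected, is contained in a
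shore of $\partial(Z')$.

The cuts are therefore pairwise noncrossing. As usual, they are
represented by the edges of a tree whose nodes partition $V(H)$. An edge
of $H$ lies in one of the cuts if it belongs to $C$, and in none
otherwise. Its ends lie in adjacent nodes or in the same node
accordingly.
\end{proof}

\begin{lemma}\label{lem:edge}
In a minimal counterexample $G$, no edge with two cubic ends lies in
exactly two perfect matchings.
\end{lemma}
\begin{proof}
Suppose that $uv$ is such an edge. Then $H=G-u-v$ is connected and
$m(H)=2$. Call the four edges from $\{u,v\}$ to $H$ \emph{legs}.

\medskip\noindent\emph{Step 1: $H$ has no odd bridge.}
Suppose that $xy$ is one, with sides $X\ni x$ and $Y\ni y$, where
$m(X-x)=1$ and $m(Y-y)=2$. By~\eqref{eq:three}, each side receives one
leg from $u$ and one from $v$. Lemma~\ref{lem:cell} shows that $X$ is a
cell, and so $m(X+v)=1$. The same lemma now shows that $Z=X+u+v$ is a
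cell. Thus $Z=\{x,u,v\}$.

Let $G'=G/Z$, with contraction vertex $z$. Exactly two perfect matchings
of $G'$ contain $zy$; let $M$ be one. By Lemma~\ref{lem:triple},
$m(G')\le m(G)-2$, so minimality shows that $G'$ is not a brick. It is
$3$-connected by Lemma~\ref{lem:triangle}, and hence not bicritical.
Take a set $S_0$ for $G'$ as in Theorem~\ref{thm:ge}(ii). It contains
$z$, for otherwise $G-S_0$ would have $|S_0|$ odd components and $G$
would not be bicritical.

For $s\in S_0-z$, let $K_s$ be the component of $G'-S_0$ matched with
$s$ by $M$. Form a digraph on $S_0-z$ with an arc $s\to s'$ for each
edge outside $M$ from $K_s$ to $s'$. Distinct directed cycles give
distinct perfect matchings of $G'$ that contain $zy$ and differ from
$M$. So there is at most one directed cycle. By~\eqref{eq:three} in
$G'$, every $s$ has an out-neighbour other than itself, and it has two
unless $K_s$ is adjacent to $z$. A strong component with no outgoing arc
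is therefore a directed cycle of length at least two. Its vertices have
outdegree one, and their sets $K_s$ are adjacent to $z$. As $z$ has only
two edges besides $zy$, this cycle has just two vertices $s_1,s_2$, and
exactly three edges leave each $K_{s_i}$.

The second perfect matching containing $zy$ is obtained by rematching
along this cycle, and there is no third. Hence $K_{s_i}$ has a unique
perfect matching after the vertex matched with $s_i$ is deleted, and it
is a cell by Lemma~\ref{lem:cell}. For the same reason
$H-K_{s_1}-K_{s_2}-s_1-s_2$ has a unique perfect matching. The set
$\{u,v,s_1,s_2\}$ now contradicts Lemma~\ref{lem:star}.

\medskip
We may thus apply Lemma~\ref{lem:tree} to $H$. A bag of degree $d$ in
the tree contains exactly $d$ vertices of $C$, and its other vertices
induce a graph with a unique perfect matching. Each tree edge divides
$V(H)$ into two odd \emph{sides}. If $Z$ is a side and $x\in Z$ is an end
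of either edge of $C$ leaving $Z$, then $m(Z-x)=1$, because only one
perfect matching of $H$ contains that edge. By~\eqref{eq:three}, every
side receives a leg. A side receiving only one is a cell, by
Lemma~\ref{lem:cell}. Call a tree edge \emph{balanced} if each of its
sides receives two legs.

\medskip\noindent\emph{Step 2: there is a balanced edge.}
Otherwise direct each tree edge towards its side with three legs, and
take a bag $F$ with no outgoing edge. Let its degree be $d$. The $d$
sides hanging from $F$ receive one leg each, so they are cells and
$d\le4$. The set $(F\cap V(C))+u+v$ contradicts Lemma~\ref{lem:star}.

\medskip\noindent\emph{Step 3: each side of a balanced edge receives one
leg from $u$ and one from $v$.}
Suppose instead that its sides $X,Y$ receive both legs of $u$ and both
legs of $v$, respectively. Let $g,g'$ be the two edges joining them.
By~\eqref{eq:three}, $G[X]$ is connected and $X$ has three neighbours.
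So $X$ is a branch rooted at an end of $g$. Its ports are $u$ and the
far end of $g'$, and the latter is weak. The bound $\theta(X)\ge8$ of
Lemma~\ref{lem:branch}(ii) reads
\[
                         5(p_X(u)+L_X)\ge3|X|.
\]
As $u$ is multiple on $X$, Lemmas~\ref{lem:two} and~\ref{lem:reach} give
$p_X(u)\ge2$ and $L_X\ge1$. The same holds for $Y$ and $v$. Count the
perfect matchings that use $uv$, those that use neither of $g,g'$, and
those that use both. This gives
\[
 m(G)\ge2+p_X(u)p_Y(v)+L_XL_Y\ge1+p_X(u)+L_X+p_Y(v)+L_Y.
\]
So $5m(G)\ge5+3(n-2)$, a contradiction.

\medskip
Let $Z$ be a side of a balanced edge, and let $x_1,x_2\in Z$ be the ends
of the two edges of $C$ leaving it; they may coincide. Define
\begin{gather*}
 \alpha(Z)=m(Z+u),\qquad\beta(Z)=m(Z+v),\qquad
 \rho(Z)=\ell_{Z-x_1}(u,v)+\ell_{Z-x_2}(u,v),\\
 \lambda(Z)=5\bigl(\alpha(Z)+\beta(Z)+\rho(Z)\bigr)-3|Z|.
\end{gather*}
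If $Z'$ is the opposite side, then
\[
 m(G)\ge2+\alpha(Z)\beta(Z')+\beta(Z)\alpha(Z')+\rho(Z)+\rho(Z').
\]
Here the two products count the matchings with no edge between $Z$ and
$Z'$, and the last two terms count those that match $u,v$ into the same
side. When the four values of $\alpha,\beta$ are positive, the
inequality $ab\ge a+b-1$ gives
\begin{equation}\label{eq:sides}
                  5m(G)\ge3(n-2)+\lambda(Z)+\lambda(Z').
\end{equation}

There are only four legs, and every side receives one. Consequently the
balanced edges form a path $F_0F_1\cdots F_r$ with $r\ge1$, whose
internal bags have degree two in the tree and receive no leg. Let $Z_i$
be the side of $F_iF_{i+1}$ containing $F_0$.

\medskip\noindent\emph{Step 4: $\alpha(Z_0),\beta(Z_0)\ge1$ and
$\lambda(Z_0)\ge5$.}
We omit the argument $Z_0$. This side consists of $F_0$ and $d\le2$
cells, each receiving one leg. Let $t$ of the cells have size three. Let
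$Q$ consist of the $d+1$ vertices of $F_0\cap V(C)$ and the $2-d$
vertices of $\{u,v\}$ with a leg ending in $F_0$. Then $|Q|=3$, and the
components of the graph induced by $W=F_0\setminus V(C)$ are towers with
neighbourhood $Q$. For distinct $p,q\in Q$, let $\nu(p,q)$ be
$\ell_W(p,q)$, increased by one if $pq$ is an edge other than $uv$. Let
$\kappa$ be the sum of the three values of $\nu$.

If $W\ne\varnothing$, then all three values are positive and
$5\kappa\ge3|W|+5$, by Lemma~\ref{lem:reach} and
Theorem~\ref{thm:tower}(a). If $W=\varnothing$, then each vertex of $Q$
is incident with an edge inside $Q$ other than $uv$; for the vertices of
$C$ this holds because their degrees are at least three. In that case
$\kappa\ge2$. Always $|Z_0|=2d+1+2t+|W|$.

Let $d=0$, so that $Q=\{x_1,u,v\}$. Then $\alpha=\nu(x_1,u)\ge1$,
$\beta=\nu(x_1,v)\ge1$ and $\rho=2\nu(u,v)$. Hence
$\lambda=5\kappa+5\nu(u,v)-3|W|-3$, which is at least seven whether or
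not $W$ is empty.

Let $d=1$. We may assume that the cell has neighbours $x_1,x_2,u$, and
that $Q=\{x_1,x_2,v\}$. Sorting matchings by their edges leaving the
cell gives
\[
 \alpha=\nu(x_1,x_2)+t,\qquad\beta=\rho=\nu(x_1,v)+\nu(x_2,v).
\]
Thus $\lambda=5\kappa+5\beta-3|W|-9-t$. If $W\ne\varnothing$, then
$\alpha\ge1$, $\beta\ge2$ and $\lambda\ge5$. If $W=\varnothing$, then
$v$ is adjacent to just one of $x_1,x_2$, so $x_1x_2$ is an edge. Now
$\alpha\ge1$, $\beta=1$, $\kappa=2$, and again $\lambda\ge5$.

Let $d=2$. We may assume that $Q=\{x_1,x_2,x_3\}$, and that the two
cells have neighbours $x_1,x_3,u$ and $x_2,x_3,v$. The matchings using
one edge leaving each cell contribute
\[
 \nu(x_1,x_2)+\nu(x_1,x_3),\qquad\nu(x_1,x_2)+\nu(x_2,x_3),\qquad
 \nu(x_1,x_3)+\nu(x_2,x_3)
\]
to $\alpha,\beta,\rho$, respectively. All three sums are positive. For
each cell of size three, using all three of its outgoing edges
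contributes one more to $\alpha+\beta$ and one more to $\rho$. So
$\alpha+\beta+\rho\ge2\kappa+2t$, and $\lambda\ge10\kappa-3|W|-15$. This
is at least five both when $W=\varnothing$ and when $W\ne\varnothing$,
since in the latter case $\kappa\ge3$.

\medskip\noindent\emph{Step 5: the internal bags.}
Let $0<i<r$. By~\eqref{eq:three}, $F_i$ consists only of its two
vertices on $C$, and they are adjacent because their degrees are at
least three. Since $C$ is a single cycle, each has one neighbour in
$F_{i-1}$ and one in $F_{i+1}$. Using the edge inside $F_i$, or an edge
from $F_i$ to $F_{i-1}$, we see that none of $\alpha,\beta,\rho$
decreases from $Z_{i-1}$ to $Z_i$. Thus
$\lambda(Z_i)\ge\lambda(Z_{i-1})-6$. For $i\ge2$ we may also match $F_i$
onto $F_{i-1}$, which gives
$\alpha(Z_i)\ge\alpha(Z_{i-1})+\alpha(Z_{i-2})$ and the same for
$\beta$. So $\lambda(Z_i)\ge\lambda(Z_{i-1})+4$ for $i\ge2$.

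It follows that $Z=Z_{r-1}$ has $\alpha(Z),\beta(Z)\ge1$ and
$\lambda(Z)\ge-1$. Step 4, applied at $F_r$, shows that the opposite
side $Z'$ has $\alpha(Z'),\beta(Z')\ge1$ and $\lambda(Z')\ge5$.
Now~\eqref{eq:sides} gives $5m(G)\ge3n-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the lower bound fails, and let $G$ be a minimal
counterexample. By Theorem~\ref{thm:thin} it has a thin edge $uv$. Let
$i\in\{0,1,2\}$ be the number of cubic vertices among $u,v$. These are
the only vertices of degree two in $G-uv$, and they are nonadjacent
there. Bicontracting one of them creates a vertex of degree at least
four. So the retract $K$ of $G-uv$ is a brick of order $n-2i$, with
fewer edges than $G$. By minimality,
\[
         5m(G)=5m(K)+5m(G-u-v)\ge3(n-1)-6i+5m(G-u-v).
\]
Hence $5m(G-u-v)<6i$. With~\eqref{eq:double} this forces $i=2$ and
$m(G-u-v)=2$, contrary to Lemma~\ref{lem:edge}. The lower bound follows.
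Together with Lemma~\ref{lem:examples}, and with~\eqref{eq:rank} for
$n=4,6$, it gives the stated values of $f(n)$.
\end{proof}

\section{Double covers and solid bricks}\label{sec:solid}

The \emph{bipartite double cover} of a simple graph $G$ has vertices
$v',v''$ for each $v\in V(G)$, and edges $u'v''$, $v'u''$ for each
$uv\in E(G)$. The double cover of an odd wheel is a biwheel. This
suggests passing from solid bricks to braces, which we do with the next
two results.

\begin{theorem}\label{thm:polytope}
\textup{\cite{CLM04}}
A brick is solid if and only if every nonnegative edge weighting with
sum one at each vertex is a convex combination of perfect matchings.
\end{theorem}

\begin{theorem}\label{thm:biwheel}
\textup{\cite[Theorem~1.1]{FZ26}}
For some integer $r_0$, all simple braces of order $2r\ge2r_0$ have at
least $(r-1)^2$ perfect matchings.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:solid}]
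Let $G$ be a solid brick of order $n\ge r_0$. Its underlying simple
graph is a solid brick by Theorem~\ref{thm:polytope}, so assume that $G$
is simple. Let $J$ be its bipartite double cover.

To show that $J$ is a brace, it suffices to check that every set of $k$
vertices in one colour class, where $1\le k\le n-2$, has at least $k+2$
neighbours~\cite{LM24}. Let $U\subseteq V(G)$ correspond to such a set,
and let $I$ be the set of isolated vertices of $G[U]$. The number of
neighbours in $J$ is $|U|-|I|+|N_G(U)|$. If $I=\varnothing$, it is enough
that $|N_G(U)|\ge2$, which follows from $3$-connectivity. Otherwise $I$
is a nonempty stable set with $N_G(I)\subseteq N_G(U)$. Deleting two of
its neighbours leaves a graph with a perfect matching, so
$|N_G(I)|\ge|I|+2$, as required.

The perfect matchings of $J$ correspond to the permutations $\pi$ of
$V(G)$ that send each vertex to a neighbour. Given such a permutation,
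add weight $1/2$ to the edge $v\pi(v)$ for each $v$. The weights sum to
one at every vertex, and they vanish on the cut around each cycle of
$\pi$. Every perfect matching meets the cut of an odd set, so
Theorem~\ref{thm:polytope} shows that all cycles of $\pi$ are even.

Now take a spanning subgraph of $G$ whose components are single edges
and $c$ even cycles. It arises from exactly $2^c$ permutations $\pi$,
and it is the union of exactly $2^c$ ordered pairs of perfect matchings
of $G$. Summing over these subgraphs gives $m(J)=m(G)^2$. Since $J$ has
order $2n$, Theorem~\ref{thm:biwheel} yields $m(G)\ge n-1$.
\end{proof}

\section*{Declaration on the use of AI}
This paper, including its proofs, was produced by an AI system. The
proofs use no computer calculations and have not been independently
refereed.

\end{document}
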